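\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\T}{\mathcal T}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Closures of strata of differentials with arbitrary holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-th root of a $k$-differential is a multivalued one-form whose branches differ by roots of unity. Bainbridge, Chen, Gendron, Grushevsky and M\"oller determined the stable limits of such forms. We determine the limits for arbitrary complex orders and arbitrary holonomy in $\CC^*$. The global residue condition persists, and new linear inequalities on the levels appear. When these inequalities are absent, as they are for $k$-differentials and for all flat cone metrics, we replace the search for a level graph by rank conditions. For $k\ge4$ and genus at least two we also obtain the closure of each primitive non-hyperelliptic component separately.
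\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g$ with distinct marked points $z_1,\dots,z_n$, where $2g-2+n>0$. A \emph{multiplicative differential} $\omega$ is a multivalued holomorphic one-form without zeros on the complement of the marked points, whose branches differ by constant factors, and which near $z_i$ has the form $u^{a_i}f(u)\,du/u$ with $f$ holomorphic and $f(0)\neq0$. The \emph{exponents} $a_i$ are complex numbers, and the constant factors form the \emph{holonomy} character. Up to scale, these objects are the complex affine structures with cone points; see \cite{Ve,ABW}. Unitary holonomy gives flat cone metrics, and positive real holonomy gives dilation surfaces. Holonomy of order dividing $k$ gives the $k$-th roots of $k$-differentials.

The closure of a stratum of $k$-differentials was found in \cite{BCGGM1} for $k=1$ and in \cite[Theorem~1.5]{BCGGM2} for all $k$. The answer asks for a level graph and a twisted differential satisfying a global residue condition. It has since been refined to smooth compactifications \cite{BCGGM3,CMZ}, recast in non-archimedean and logarithmic terms \cite{TT,CGHMS}, and carried to large positive characteristic for $k=1$ \cite{GHM}. In all of these works the holonomy is finite. Our aim is to remove this hypothesis. The canonical cover is then no longer compact, and the loci need not be algebraic. In genus one Ghazouani and Pirio \cite{GP} gave explicit equations for the loci with unitary holonomy. In higher genus we know of no earlier description of the closure for infinite holonomy.

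Fix a reference surface $\Sigma$, and let $\Sigma^\circ$ be the complement of its marked points. Write $T^\times\Sigma^\circ$ for the bundle of non-zero tangent vectors. A \emph{framing} is a class $\varphi\in H^1(T^\times\Sigma^\circ,\CC)$ with value $1$ on the fiber. For an immersed closed curve $\gamma$, we denote by $\varphi(\gamma)$ the value on its tangent lift. A multiplicative differential is a multivalued function on tangent vectors, and its framing is the class of $\frac1{2\pi i}d\log\omega$. The framing determines the exponents, which are its values on small loops, and the holonomy $\gamma\mapsto e^{2\pi i\varphi(\gamma)}$. We regard forms with this holonomy as forms with values in a fixed flat line bundle $\LL$ on $\Sigma^\circ$, and call those with framing $\varphi$ the \emph{$\varphi$-differentials}.

Our strata are the loci $\T(\varphi)$ of marked curves in Teichm\"uller space $\T$ that carry a $\varphi$-differential. They are complex submanifolds. For $\mu=(m_1,\dots,m_n)$, say that $\varphi$ has \emph{type $(k,\mu)$} if it takes values in $\frac1k\ZZ$ and $a_i=1+m_i/k$. The preimage in $\T$ of the stratum $\mathbb P\Omega^k\mathcal M_g(\mu)$ is the union of the $\T(\varphi)$ over the framings of this type.

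Since a framing requires a marking, we take limits in the augmented Teichm\"uller space $\overline\T$. A point $X\in\overline\T$ is a stable curve obtained by pinching disjoint curves $\gamma_e\subset\Sigma^\circ$. Let $\Gamma$ be its dual graph, with vertex set $V$, and let $X_v$ be the normalized component corresponding to the piece $\Sigma_v\subset\Sigma^\circ$. For an oriented edge $e$ from $v$ to $w$, we write $q_e\in X_v$ for the branch of the node at its origin, and $\kappa_e$ for the value of $\varphi$ on a small positive loop around $q_e$. The reversed edge $\bar e$ has $\kappa_{\bar e}=-\kappa_e$. An edge is \emph{horizontal} if $\kappa_e=0$. The \emph{blocks} of $X$ are the connected curves left after normalizing all the other nodes. If $\kappa_e\in\ZZ$, an $\LL$-valued form has a residue at $q_e$, which is a flat section of $\LL$ along $\gamma_e$.

\begin{df}\label{df:tw}
A \emph{twisted $\varphi$-differential} on $X$ is a collection $\eta=(\eta_v)$ of $\LL$-valued forms with the following properties.
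\begin{itemize}
\item[(1)] \textbf{(Framing)} Each $\eta_v$ is a multiplicative differential on $X_v$ with framing $\varphi|_{\Sigma_v}$.
\item[(2)] \textbf{(Matching cylinders)} At every horizontal node the two residues add up to zero. After truncating and gluing the corresponding half-infinite cylinders, the form obtained from each block has the framing prescribed by $\varphi$.
\end{itemize}
\end{df}

A connected subsurface of $\Sigma^\circ$ is of \emph{holomorphic type} if $\LL$ is trivial on it and $a_i>0$ at all its marked points. We apply this term to a vertex $v$ through $\Sigma_v$, and to a connected subcurve $Y$ through the subsurface $\Sigma_Y$ that collapses onto it. A \emph{spiral cycle} is a closed path in $\Gamma$, not entirely horizontal, in which each oriented edge has $\kappa_e=0$ or $\Im\kappa_e>0$. For a \emph{level function} $\ell:V\to\RR$, let $X_{>L}$ be the union of the components with $\ell(v)>L$.

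\begin{df}\label{df:comp}
A twisted $\varphi$-differential $\eta$ and a level function $\ell$ are \emph{compatible} if the following hold, where $e$ denotes an edge from $v$ to $w$.
\begin{itemize}
\item[(3)] \textbf{(Order)} If $\kappa_e$ is real, then $\ell(v)-\ell(w)$ is positive, zero or negative according as $\kappa_e$ is.
\item[(3$'$)] \textbf{(Spiral inequalities)} For every spiral cycle $C$,
\[
\sum_{e\in C,\ \kappa_e\ne0}\frac{\Re\kappa_e}{\Im\kappa_e}\,\bigl(\ell(v)-\ell(w)\bigr)>0 .
\]
\item[(4)] \textbf{(Global residue condition)} If $L$ is a level and $Y$ is a connected component of $X_{>L}$ of holomorphic type, then $\sum_e\Res_{q_e}\eta=0$ in $H^0(\Sigma_Y,\LL)$. The sum runs over the edges from level $L$ to $Y$.
\end{itemize}
The pair $(\eta,\ell)$ \emph{induces} the differential that equals $\eta$ on the top level and vanishes elsewhere.
\end{df}

Let $\xi=(\xi_v)$ be a collection of $\LL$-valued forms on the $X_v$, not all zero. We call $(X,\xi)$ a \emph{limit} of $\varphi$-differentials $(X^j,\omega^j)$ on smooth curves if $X^j\to X$ in $\overline\T$ and $\omega^j\to\xi$ locally uniformly away from the nodes and marked points. Our main result has no hypothesis on the exponents or on the holonomy.

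\begin{thm}\label{thm:main}
Let $\varphi$ be any framing. Then $(X,\xi)$ is a limit of $\varphi$-differentials if and only if $\xi$ is induced by a compatible pair $(\eta,\ell)$. In particular, $X$ lies in the closure of $\T(\varphi)$ if and only if it carries a compatible pair.
\end{thm}

Taking the union over the framings of type $(k,\mu)$ recovers \cite[Theorem~1.5]{BCGGM2}, as explained in Section~\ref{sec:k}. The next two results sharpen that theorem within its own setting.

The first removes the level function and the unknown scalings. If a twisted $\varphi$-differential $\eta$ exists, it is unique up to scaling its restriction $\eta_b$ to each block $b$. Call an oriented edge \emph{descending} if $\kappa_e$ is real and positive. A \emph{lower set} is a non-empty set $J$ of blocks such that every descending edge starting in $J$ ends in $J$. Let $\max J$ consist of the blocks of $J$ at which no such edge ends. Define
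\[
M_J:\CC^{\max J}\to\bigoplus_Y H^0(\Sigma_Y,\LL),\qquad
(\lambda_b)\mapsto\Bigl(\sum_b\lambda_b\sum_{e:\,b\to Y}\Res_{q_e}\eta\Bigr)_Y ,
\]
where $Y$ runs over the connected components of holomorphic type of the union of the blocks outside $J$.

\begin{thm}\label{thm:rank}
Suppose that $\Gamma$ has no spiral cycle, as is the case whenever $\varphi$ is real. Then $X$ lies in the closure of $\T(\varphi)$ if and only if it carries a twisted $\varphi$-differential $\eta$ and
\[
\operatorname{rank}M_J<|\max J|\qquad\text{for every lower set }J .
\]
In that case the limits on $X$ are exactly the non-zero linear combinations of the $\eta_b$ over the maximal blocks of $X$. The rank conditions can be tested by solving at most $|V|$ linear systems.
\end{thm}

In the presence of spiral cycles, deciding whether a compatible pair exists is NP-hard (Example~\ref{ex:np}). So no comparably efficient test exists in general unless $\mathrm P=\mathrm{NP}$.

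The second refinement separates the connected components of a stratum of $k$-differentials. It uses a \emph{logarithm} of $\eta$, which plays the role of the prong-matchings of \cite{BCGGM3,CMZ}, and a notion of symmetry given in Definition~\ref{df:sym}.

\begin{thm}\label{thm:comp}
Let $g\ge2$ and $m_i\neq0$ for all $i$. Let $\Phi$ be a set of framings of type $(k,\mu)$ invariant under the mapping class group. Let $H$ be the union of the non-hyperelliptic (resp.\ hyperelliptic) components of the stratum with framing in $\Phi$. A pointed stable $k$-differential lies in the closure of $H$ if and only if it has the form $(X,\xi^k)$, where, for some marking and some $\varphi\in\Phi$, the form $\xi$ is induced by a compatible pair admitting a non-symmetric (resp.\ symmetric) logarithm.
\end{thm}

Apisa and Aygun \cite[Theorem~1.1]{AA} proved that for $g\ge2$ and $k\ge4$ a stratum with unordered singularities has one primitive non-hyperelliptic component, unless $k$ is odd and all $m_i$ are even. In that case it has two, distinguished by the Arf invariant. Primitivity means that the holonomy has order $k$, and the Arf invariant is a function of the framing. Theorem~\ref{thm:comp} therefore gives the closure of each of these components. By the same classification this also holds for $k\le3$, apart from eleven sporadic strata and the abelian strata with even zeros and two simple poles. We do not separate the extra components in those cases.

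Our proofs rest on coordinates near the boundary in which the stratum becomes linear once the scales of the components are fixed. Several ingredients have antecedents. Lemma~\ref{lm:indep} is a variant of the submersion theorems of Veech \cite{Ve} and Apisa, Bainbridge and Wang \cite{ABW}. Relations among plumbing parameters like \eqref{eq:glue} appear for $k=1$ in \cite{Ge}, and residues are treated as a harmonic flow on a graph in \cite{TT}. The linear algebra of residue conditions on level graphs is studied in \cite{MUW,AEG}. Hyperellipticity and parity at the boundary are studied in \cite{Ge,CG}.

Section~\ref{sec:def} treats deformations, and Section~\ref{sec:local} gives the local equations. Theorems~\ref{thm:main} and~\ref{thm:rank} are proved in Section~\ref{sec:grc}, and Theorem~\ref{thm:comp} in Section~\ref{sec:k}. Section~\ref{sec:ex} contains examples.

\section{Deformations of multiplicative differentials}\label{sec:def}

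We fix $\varphi$ and $X\in\overline\T$. In this section we put a normalized multiplicative differential on every nearby curve and compute how its holonomy and residues vary.

\subsection{Logarithms}
Let $U$ be the universal cover of $T^\times\Sigma^\circ$, and view $\varphi$ as a homomorphism on the deck group. An $\LL$-valued form on a subsurface $S$ is a function $\omega$ on the part of $U$ above $S$, linear in the tangent vector, with $\omega\circ\gamma=e^{2\pi i\varphi(\gamma)}\omega$. By a \emph{logarithm} of $\omega$ we always mean a continuous logarithm satisfying
\[
(\log\omega)\circ\gamma=\log\omega+2\pi i\,\varphi(\gamma)
\]
for all deck transformations $\gamma$. A form without zeros has a logarithm if and only if its framing is $\varphi|_S$. On a connected subsurface the logarithm is unique up to $2\pi i\ZZ$.

\subsection{The plumbing family}
Let $x=(x_v)$ be local coordinates, centered at the $X_v$, on the product of the Teichm\"uller spaces of the pointed curves $X_v$. Choose coordinates $u_e$ centered at $q_e$, holomorphic in $x$, on disjoint discs $|u_e|<2$ without marked points. Gluing by $u_eu_{\bar e}=t_e$ gives a family of stable curves over a neighborhood $B$ of $(x,t)=0$. The \emph{core} of $X_v$ is the complement of the discs $|u_e|<1$. It does not depend on $t$.

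If $t_e=e^{\tau_e}$ for all $e$, the fiber has a marking that is continuous in $(x,\tau)$ and independent of $\tau$ on the cores. We denote this marked curve by $X_{x,\tau}$. We use the following standard facts; see \cite[Chapter~XV]{ACG} and \cite{HK}.
\begin{itemize}
\item For small $B$ the map $(x,\tau)\mapsto X_{x,\tau}\in\T$ is injective.
\item A sequence in $\T$ converges to $X$ if and only if it is eventually of this form with $(x,t)\to0$.
\item A mapping class that fixes a point of $\T$ sufficiently close to $X$ also fixes $X$.
\end{itemize}

Choose disjoint simple closed curves $A_{v,1},\dots,A_{v,g_v}$ that cut the core of $X_v$, with its marked points removed, into a connected surface $S_v$ of genus zero.

\begin{lm}\label{lm:family}
After shrinking $B$, every fiber carries a multiplicative differential whose framing agrees with $\varphi$ around the marked points and on all $\gamma_e$ and $A_{v,i}$. It is unique up to scale on each irreducible component.

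Its restriction to $S_v$ can be scaled to a $\varphi$-differential $\omega_v$ with $\log\omega_v$ holomorphic in $(x,t)\in B$. Across $A_{v,i}$ this logarithm jumps by a constant $\delta_{v,i}(x,t)$. For every edge $e$ from $v$ to $w$ there is a holomorphic function $c_e$ on $B$ such that, on the neck of $X_{x,\tau}$ corresponding to $e$,
\begin{equation}\label{eq:neck}
\log\omega_v-\log\omega_w=c_e(x,t)+\kappa_e\tau_e .
\end{equation}
\end{lm}

\begin{proof}
Let $K$ be the relative dualizing sheaf. Since $K(\sum z_i)$ is relatively ample, a quotient of general sections of two consecutive high powers is a meromorphic section $\psi$ of it with divisor $\sum n_lp_l$. Here the $p_l$ are disjoint sections avoiding the nodes and marked points. We may assume that they also avoid the necks and the $A_{v,i}$. We look for the differential in the form $\psi\exp\int\beta$, with $\beta$ a section of $K(\sum z_i+\sum p_l)$.

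The requirements are that $\beta$ have residue $a_i$ at $z_i$, residue $-n_l$ at $p_l$, period $2\pi i\kappa_e$ along $|u_e|=1$, and prescribed constant periods along the $A_{v,i}$. These numbers satisfy the residue theorem on each core. Indeed, by the Poincar\'e--Hopf formula, the exponents at the marked points and nodal branches of $X_v$ add up to $-\chi(\Sigma_v)=\sum_{p_l\in X_v}n_l$.

The fiberwise sections $\beta$ form a vector bundle on $B$. Taking these residues and periods maps it to the space of tuples satisfying the residue theorem on every core. At the origin this map is bijective, by the existence and uniqueness of normalized differentials of the third kind on each $X_v$. Hence it is bijective nearby. This proves existence, uniqueness and holomorphic dependence.

The homology of $T^\times S_v$ is generated by the fiber and the peripheral curves, so the framing on $S_v$ is $\varphi$. We normalize $\log\omega_v$ by fixing its value at a tangent vector depending holomorphically on $x_v$. Its derivative extends across $A_{v,i}$, so the jump is constant.

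On the neck put $u=u_e$ and $u'=u_{\bar e}$. A holomorphic function on the family $uu'=t_e$ is a sum $f_0+f_1(u)+f_2(u')$ with $f_1(0)=f_2(0)=0$, where all terms are holomorphic in $(x,t)$. Apply this to $\beta/(du/u)$ and to a logarithm of the unit $\psi/(du/u)$. It follows that our differential is a multiple of $u^{\kappa_e}e^{P(u)+Q(u')}du/u$, with $P$ and $Q$ of the same kind as $f_1$ and $f_2$.

On one lift of the neck to $U$, choose branches of $\log u$, $\log u'$ and $\log(du/u)$ continuously in $(x,\tau)$, with $\log u+\log u'=\tau_e$. Then
\begin{equation}\label{eq:exp}
\begin{aligned}
\log\omega_v&=b+\kappa_e\log u+P(u)+Q(u')+\log(du/u),\\
\log\omega_w&=b'-\kappa_e\log u'+P(u)+Q(u')+\log(du/u).
\end{aligned}
\end{equation}
The branches in the first line do not depend on $\tau$ along $|u|=1$. Those in the second do not depend on $\tau$ along $|u'|=1$, because $du/u=-du'/u'$. Hence $b$ and $b'$ are holomorphic on $B$, and we take $c_e=b-b'$.
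\end{proof}

By the uniqueness statement, a logarithm of a $\varphi$-differential on $X_{x,\tau}$ restricts to $\log\omega_v+s_v$ on $S_v$, for some $s\in\CC^V$. Conversely, these functions glue to a logarithm of a $\varphi$-differential if and only if
\begin{equation}\label{eq:glue}
\delta_{v,i}=0\ \text{ for all }v,i,\qquad
s_v+c_e+\kappa_e\tau_e=s_w\ \text{ for all edges $e$ from $v$ to $w$}.
\end{equation}

For a horizontal edge, \eqref{eq:exp} shows that $c_e(0)=0$ exactly when the two logarithms at the origin of $B$ fit together on the glued cylinders. So a twisted $\varphi$-differential is the same as a collection $\eta_v=\omega_v|_{(x,t)=0}$ for which $\delta(0)=0$ and the logarithms can be normalized so that $c_e(0)=0$ on all horizontal edges. We call such a choice a \emph{logarithm of $\eta$}. It is unique up to $2\pi i\ZZ$ on each block.

\subsection{Variation of holonomy and residues}
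For an edge with origin $v$ and $\kappa_e\in\ZZ$, set
\[
r_e(x,t)=\frac1{2\pi i}\oint_{|u_e|=1}\omega_v .
\]
We trivialize $\LL$ along $\gamma_e$ when we need $r_e$ to be a number. Call $e$ \emph{polar} if $\kappa_e\in\ZZ_{\le0}$. If $v$ is of holomorphic type, Stokes' theorem on $S_v$ gives
\begin{equation}\label{eq:stokes}
2\pi i\sum_{e\text{ from }v}r_e=\sum_i\bigl(e^{\delta_{v,i}}-1\bigr)\int_{A_{v,i}}\omega_v .
\end{equation}
Here $\omega_v$ is evaluated before the jump, and $A_{v,i}$ is oriented as the boundary of the side after the jump.

Assume that $\delta(0)=0$, and let $\eta_v$ be the value of $\omega_v$ at the origin. Introduce variables $\sigma\in\CC^V$, and put $\rho_e=e^{\sigma_v}r_e$ for the polar edges with origin $v$.

\begin{lm}\label{lm:indep}
Fix $v$, set $t=0$, and regard the $\delta_{v,i}$ and the $\rho_e$ with origin $v$ as functions of $(x_v,\sigma_v)$. Suppose that
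\[
\sum_i\alpha_i\,d\delta_{v,i}=\sum_e\alpha_e\,d\rho_e
\]
is a non-trivial relation at the origin. Then $v$ is of holomorphic type, every $\alpha_e$ is non-zero, and $\alpha_i\ne0$ whenever $\int_{A_{v,i}}\eta_v\neq0$.
\end{lm}

\begin{proof}
Evaluating on $\partial/\partial\sigma_v$ gives $\sum\alpha_e\Res_{q_e}\eta_v=0$. Hence there is a single-valued meromorphic form $\theta$ on $X_v$ with the principal part of $\alpha_e\eta_v$ at each polar $q_e$, no other poles, and $\int_{A_{v,i}}\theta=2\pi i\alpha_i$. It is non-zero because the relation is non-trivial.

Take an interior point $p\in S_v$ and a coordinate $\zeta$ centered at $p$ with $\eta_v=d\zeta$. Deform $X_v$ by regluing a small disc around $p$ through $\zeta\mapsto\zeta+\varepsilon/\zeta$. Outside the disc let $F=\partial_\varepsilon\log\omega_v|_{\varepsilon=0}$. This function is single-valued on the cut surface and jumps by $\partial_\varepsilon\delta_{v,i}$ across $A_{v,i}$. It is holomorphic at the marked points and nodal branches, since the exponents are constant. Moreover $\partial_\varepsilon\rho_e=\Res_{q_e}(F\eta_v)$.

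Near the boundary of the disc,
\[
\omega_v=f_\varepsilon(\zeta+\varepsilon/\zeta)\,(1-\varepsilon/\zeta^2)\,d\zeta ,
\]
with $f_\varepsilon$ holomorphic on the disc and $f_0=1$. So $F$ extends meromorphically to $p$, with principal part $-\zeta^{-2}$. The residue theorem for $F\theta$ on the cut surface gives
\[
\Res_p(F\theta)=\sum_i\alpha_i\,\partial_\varepsilon\delta_{v,i}-\sum_e\alpha_e\,\partial_\varepsilon\rho_e=0 .
\]
Thus the derivative of $\theta/\eta_v$ vanishes at $p$. Since $p$ was arbitrary, $\theta$ is locally a non-zero constant multiple of $\eta_v$. Therefore $\LL$ is trivial on $\Sigma_v$, and $\eta_v$ has no pole at a marked point. The claims about the coefficients follow from the definition of $\theta$.
\end{proof}

\section{Local equations at the boundary}\label{sec:local}

Fix a twisted $\varphi$-differential $\eta$ with a logarithm, and normalize the $\log\omega_v$ so that they equal $\log\eta_v$ at the origin. We now solve \eqref{eq:glue} exactly.

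\begin{df}
A \emph{flow} assigns to every oriented edge with $\kappa_e\in\ZZ$ a flat section $R_e$ of $\LL$ along $\gamma_e$, such that $R_{\bar e}=-R_e$, and such that $\sum_{e\text{ from }v}R_e=0$ at every vertex $v$ of holomorphic type.
\end{df}

On $B\times\CC^V$, with coordinates $(x,t,\sigma)$, define for an edge from $v$ to $w$
\[
\tilde t_e=t_e\exp\frac{c_e+\sigma_v-\sigma_w}{\kappa_e}\quad\text{if }\kappa_e\ne0,
\qquad \tilde t_e=t_e\quad\text{if }\kappa_e=0 .
\]
For each vertex $v$ of holomorphic type we discard one of the functions $\rho_e$ and $\delta_{v,i}$. If some polar edge starts at $v$, we discard one such $\rho_e$. Otherwise $\eta_v$ is a non-zero holomorphic form, so $\int_{A_{v,i}}\eta_v\ne0$ for some $i$, and we discard this $\delta_{v,i}$.

By Lemma~\ref{lm:indep}, the retained functions have independent differentials along $t=0$ at the origin. At that point $d\tilde t_e$ is a non-zero multiple of $dt_e$. So the $\tilde t_e$ and the retained functions are part of a coordinate system, which identifies a neighborhood $W$ of the origin with a polydisc. We shrink $W$ so that on it:
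\begin{itemize}
\item all $|\delta_{v,i}|<1$, and the chosen periods $\int_{A_{v,i}}\omega_v$ do not vanish;
\item $\rho_e\ne0$ and $|c_e+\sigma_v-\sigma_w|<1$ for every horizontal edge.
\end{itemize}

Call $s\in\CC^V$ \emph{admissible} if it is constant on blocks and $\Re\bigl((s_v-s_w)/\kappa_e\bigr)>0$ for every non-horizontal edge from $v$ to $w$. For admissible $s$, let $\Omega(s)\subset W$ be defined by the following conditions:
\begin{itemize}
\item[(a)] $\tilde t_e=\exp\bigl((s_w-s_v)/\kappa_e\bigr)$ if $\kappa_e\neq0$, and $\tilde t_e\ne0$ if $\kappa_e=0$;
\item[(b)] the retained $\delta_{v,i}$ vanish;
\item[(c)] there is a flow $R$ such that $\rho_e=e^{-s_v}R_e$ for every retained $\rho_e$, where $v$ is the origin of $e$.
\end{itemize}

\begin{prop}\label{prop:local}
Let $s$ be admissible. A point $(x,t,\sigma)\in W$ belongs to $\Omega(s)$ if and only if, for some $\tau$ with $e^\tau=t$, the functions $\log\omega_v+s_v+\sigma_v$ glue to a logarithm of a $\varphi$-differential on $X_{x,\tau}$. All curves obtained in this way from the same $s$ lie in one connected component of $\T(\varphi)$.
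\end{prop}

\begin{proof}
Put $R'_e=e^{s_v+\sigma_v}r_e$ whenever $\kappa_e\in\ZZ$. If the functions glue, then \eqref{eq:glue} for $s+\sigma$ gives (a) and (b). Also $R'$ is a flow by \eqref{eq:stokes}, which gives (c).

Conversely, assume (a), (b) and (c). For a non-horizontal edge set
\begin{equation}\label{eq:tau}
\tau_e=(s_w+\sigma_w-s_v-\sigma_v-c_e)/\kappa_e .
\end{equation}
Then $e^{\tau_e}=t_e$ by (a), and the logarithms glue across this neck. In particular $R'_{\bar e}=-R'_e$ when $\kappa_e$ is a non-zero integer. For a horizontal edge let $\tau_e$ be any logarithm of $t_e$.

We claim that at each vertex $v$ all $\delta_{v,i}$ vanish, and $R'_e=R_e$ for all edges from $v$ with $\kappa_e\in\ZZ$. We use induction on increasing $\Re s_v$. If $\kappa_e$ is a positive integer, then $e$ ends at a vertex $w$ with $\Re s_w<\Re s_v$. Hence $R'_e=-R'_{\bar e}=-R_{\bar e}=R_e$. By (b) and (c), only the discarded function at a vertex of holomorphic type remains to be checked.

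Suppose that it is $\rho_{e_0}$. Then all $\delta_{v,i}$ vanish, and \eqref{eq:stokes} gives $\sum R'_e=0=\sum R_e$, the sums being over the edges from $v$. Therefore $R'_{e_0}=R_{e_0}$. Suppose instead that it is $\delta_{v,i}$. Then $\sum R'_e=\sum R_e=0$, and \eqref{eq:stokes} gives $(e^{\delta_{v,i}}-1)\int_{A_{v,i}}\omega_v=0$. By the choice of $W$ we get $\delta_{v,i}=0$. This proves the claim.

On a horizontal neck the two scaled forms have the constant ratio $\exp(c_e+\sigma_v-\sigma_w)$. By the claim they have the same non-zero period, so the ratio is $1$. By the choice of $W$ we get $c_e+\sigma_v-\sigma_w=0$. Thus all of \eqref{eq:glue} holds for $s+\sigma$.

Finally, (b) and (c) are linear conditions on the coordinates. So $\Omega(s)$ is the product of a convex set with one punctured disc for each horizontal edge. Choosing the horizontal $\tau_e$ replaces these discs by half-planes, and the other $\tau_e$ are given by \eqref{eq:tau}. The resulting parameter space is connected.
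\end{proof}

\section{The global residue condition}\label{sec:grc}

We first translate the conditions of Definition~\ref{df:comp} into statements about admissible vectors and flows.

\begin{lm}\label{lm:spiral}
A level function $\ell$ satisfies {\rm(3)} and {\rm(3$'$)} if and only if $\ell+iy$ is admissible for some $y:V\to\RR$. If all $\kappa_e$ are real, one can take $y=0$.
\end{lm}

\begin{proof}
For the edges with real $\kappa_e$, admissibility amounts to (3) and the constancy of $y$ on blocks. For an edge from $v$ to $w$ with $\Im\kappa_e>0$ it reads
\[
y(w)-y(v)<\frac{\Re\kappa_e}{\Im\kappa_e}\bigl(\ell(v)-\ell(w)\bigr).
\]
Summing along a spiral cycle gives (3$'$).

Conversely, form the directed graph whose vertices are the blocks and whose edges are those with $\Im\kappa_e>0$. Weight each edge by the right side above. By (3$'$) all directed cycles have positive weight. There are finitely many simple cycles, so this remains true after all weights are lowered slightly. Let $y(b)$ be the least lowered weight of a directed path ending at $b$, the empty path included. Then $y$ satisfies the strict inequalities.
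\end{proof}

\begin{lm}\label{lm:flow}
Let $(\eta,\ell)$ be compatible and let $L$ be a level. There is a flow $R^L$ such that $R^L_e=\Res_{q_e}\eta$ for the polar edges starting at level $L$, and $R^L_e=0$ for the polar edges starting below $L$.
\end{lm}

\begin{proof}
By (3), an edge with $\kappa_e\in\ZZ$ is polar when oriented from its lower end. The prescription therefore defines $R^L$ on all such edges not contained in $X_{>L}$, and it is consistent on horizontal edges by (2). The vertex equations are trivial below $L$. At level $L$ they are the residue theorem for the $\eta_v$.

Let $Y$ be a connected component of $X_{>L}$. To choose the values on its edges we must solve an inhomogeneous linear system, with one equation for each vertex of holomorphic type. A linear relation among the left sides is given by flat sections of $\LL^\vee$ on the corresponding $\Sigma_v$. Extend these sections by zero to the other vertices of $Y$. The relation says that they agree across the edges with $\kappa_e\in\ZZ$. They also agree across the other edges, since these have no end of holomorphic type.

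We thus obtain a flat section on the connected surface $\Sigma_Y$. It can be non-zero only if $Y$ is of holomorphic type, and then the right sides satisfy the same relation by (4). Hence the system is solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Let $(X^j,\omega^j)\to(X,\xi)$ with $X^j=X_{x^j,\tau^j}$, and write $\log\omega^j=\log\omega_v+\hat s^j_v$ on $S_v$. Then \eqref{eq:glue} holds for $\hat s^j$. In particular $\delta(0)=0$, and $\hat s^j_v-\hat s^j_w$ converges when $v$ and $w$ lie in one block. Also $e^{\hat s^j_v}$ converges, and its limit is non-zero exactly when $\xi_v\ne0$.

Pass to a subsequence along which each $\Re(\hat s^j_v-\hat s^j_w)$ converges in $[-\infty,\infty]$. The finite limits divide $V$ into totally ordered classes, each a union of blocks. The top class is the support of $\xi$. Let $\ell^j$ be zero on the top class. On each other class let it equal $\Re\hat s^j$ at one fixed vertex of that class. Choose $n^j\in\ZZ^V$, constant on blocks, such that $\Im\hat s^j-2\pi n^j$ is bounded. Put
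\[
s^j=\ell^j+2\pi i\,n^j .
\]
Then $\sigma^j=\hat s^j-s^j$ is bounded, so we may assume that it converges. Adding its limit to the $\log\omega_v$, we may assume that $\sigma^j\to0$.

Now \eqref{eq:glue} gives $c_e(0)=0$ for horizontal edges. Hence the values $\eta_v$ of the $\omega_v$ at the origin form a twisted $\varphi$-differential, and it equals $\xi$ on the top class. For the other edges, \eqref{eq:glue} gives
\[
\Re\bigl((s^j_v-s^j_w)/\kappa_e\bigr)=-\Re\tau^j_e+O(1)\to+\infty .
\]
So for large $j$ the vector $s^j$ is admissible, and $\ell^j$ induces the order of the classes. Let $\ell$ be one of these $\ell^j$. It satisfies (3) and (3$'$) by Lemma~\ref{lm:spiral}.

Let $Y$ be a component of $X_{>L}$ of holomorphic type. On the corresponding subsurface of $X^j$, the form $\omega^j$ is single-valued and holomorphic. Stokes' theorem gives
\[
\sum_e e^{\ell^j(v)+\sigma^j_v}\,r_e(x^j,t^j)=0 ,
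\]
where $e$ runs over the edges from a vertex $v\notin Y$ to $Y$. Every such $v$ has level at most $L$. Divide by the value of $e^{\ell^j}$ on level $L$ and let $j\to\infty$. This gives (4).

For the statement about curves alone, rescale the $\omega^j$ so that $\max_v\Re\hat s^j_v=0$. A subsequence then has a limit $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Let $(\eta,\ell)$ be compatible, with $\max\ell=0$, and choose a logarithm of $\eta$. Take $y$ from Lemma~\ref{lm:spiral} and the flows $R^L$ from Lemma~\ref{lm:flow}. For positive integers $j$ put
\[
s^j_v=j\ell(v)+2\pi i\Bigl\lfloor\frac{jy(v)}{2\pi}\Bigr\rfloor,\qquad R(j)=\sum_Le^{jL}R^L .
\]
Since $s^j=j(\ell+iy)+O(1)$, the vector $s^j$ is admissible for large $j$, and the values of $\tilde t_e$ prescribed in (a) tend to zero. For a polar edge with origin $v$ at level $L$,
\[
e^{-s^j_v}R(j)_e=\Res_{q_e}\eta+\sum_{L'<L}e^{j(L'-L)}R^{L'}_e\longrightarrow\rho_e(0).
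\]
Give the coordinates the values prescribed by (a), (b) and (c) for $s^j$ and $R(j)$. Put $\tilde t_e=1/j$ on horizontal edges, and keep the remaining coordinates at their values at the origin. For large $j$ this defines points of $\Omega(s^j)$ that converge to the origin.

By Proposition~\ref{prop:local} these points give $\varphi$-differentials $(X^j,\omega^j)$ with $X^j\to X$ and $e^{-j\ell(v)}\omega^j\to\eta_v$ on $X_v$. Their limit is the differential induced by $(\eta,\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The rank conditions are unchanged by scaling the $\eta_b$. Suppose that $(\eta,\ell)$ is compatible. Let $J$ be a lower set and $L$ its highest level. By (3), the blocks of $J$ at level $L$ belong to $\max J$. Let $\lambda\ne0$ be their indicator vector.

Let $Y$ be one of the components in the definition of $M_J$. An edge between $Y$ and $J$ has non-zero integral $\kappa_e$, and it descends from $Y$ because $J$ is a lower set. Add the vertex equations of $R^L$ over $Y$. The interior edges cancel, and the edges ending below $L$ carry zero. What remains is the $Y$-component of the equation $M_J\lambda=0$. This proves the rank conditions. Also the top level of $\ell$ consists of maximal blocks, so every limit has the stated form.

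Conversely, assume the rank conditions, and let $J_0$ be the set of all blocks. As long as $J_r\ne\emptyset$, choose any non-zero $\lambda\in\ker M_{J_r}$. Put the blocks in its support at level $-r$, replace $\eta_b$ by $\lambda_b\eta_b$ on them, and remove them to obtain $J_{r+1}$. The new set is empty or again a lower set.

A block is removed only after the origins of all descending edges ending at it, so (3) holds. Condition (3$'$) is void. Condition (4) at level $-r$ is the equation $M_{J_r}\lambda=0$. The map $M_{J_0}$ has zero target, so the first $\lambda$ is arbitrary. Theorem~\ref{thm:main} now gives all the stated limits.

This procedure is also the test. It either meets a lower set that violates the rank condition, or it produces a compatible pair within $|V|$ steps.
\end{proof}

\section{Components of strata of $k$-differentials}\label{sec:k}

In this section all framings have type $(k,\mu)$. We fix a flat trivialization of $\LL^{k}$, so that the $k$-th power of a $\varphi$-differential is a $k$-differential of type $\mu$. Closures of strata are taken in the incidence variety compactification of \cite{BCGGM2}.

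\begin{lm}\label{lm:lift}
Let $H$ be a union of components of the stratum. A pointed stable $k$-differential lies in the closure of $H$ if and only if it equals $(X,\xi^k)$, where, for some marking and one fixed $\varphi$, the pair $(X,\xi)$ is a limit of $\varphi$-differentials lying over $H$.
\end{lm}

\begin{proof}
Stable $k$-differentials with the prescribed polar divisor form a vector bundle over $B$, and restriction to the cores is injective on its fibers. Hence convergence in this bundle is equivalent to locally uniform convergence away from the nodes and marked points. This gives one implication.

For the other, $H$ is algebraic, so a point of its closure is the center of a holomorphic disc whose other points lie in $H$. After a base change the disc lifts to $B$. Along a radius choose $\tau$ continuously. The framing of a $k$-th root takes discrete values, so it is constant along the radius. The scale factors $e^{s_v}$ of these roots are bounded, so they converge along a sequence tending to the center.
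\end{proof}

We can now compare with \cite{BCGGM2}. The bundle $\LL$ defines a cyclic cover of $\Sigma^\circ$ of degree $k$. Pinching turns it into a normalized cover of $(X,\eta^k)$, on which $\eta$ is a twisted abelian differential. Every normalized cover arises in this way. Indeed, opening its nodes equivariantly gives a holonomy character. The framings of the blocks then extend to a framing with this holonomy, since only the values on the cycles of the graph of blocks remain to be chosen.

A subcurve is of holomorphic type exactly when it has no marked pole and its preimage has $k$ components. For all other subcurves the residue condition on the cover is void or automatic \cite[Proposition~5.1]{BCGGM2}. So Theorem~\ref{thm:main} and Lemma~\ref{lm:lift} give \cite[Theorem~1.5]{BCGGM2}.

From now on $g\ge2$ and all $m_i\ne0$. A component is \emph{hyperelliptic} if all its curves have a hyperelliptic involution preserving the divisor of the differential. We allow involutions to permute the marked points.

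Let $\iota$ be the mapping class of a hyperelliptic involution with $\iota^*\varphi=\varphi$. Its fixed locus $\operatorname{Fix}(\iota)\subset\T$ is the Teichm\"uller space of the quotient, hence connected. It is contained in $\T(\varphi)$. To see this, take a multiplicative differential $\omega$ with exponents $a_i$ on a curve fixed by $\iota$. The framing of $(\omega\cdot\iota^*\omega)^{1/2}$ differs from $\varphi$ by an $\iota$-invariant class in $H^1(\Sigma,\CC)$, and such a class is zero.

Call $\iota$ \emph{$\varphi$-hyperelliptic} if $\operatorname{Fix}(\iota)$ is a whole component of $\T(\varphi)$. This is decided by comparing dimensions. These fixed loci are exactly the components of $\T(\varphi)$ over hyperelliptic components of the stratum. Indeed, such a component is a connected complex manifold covered by countably many fixed loci, so it is contained in one of them.

By averaging, choose the coordinates $u_e$ so that the automorphisms of $X$ preserving the set of marked points permute them up to roots of unity. A mapping class fixing $X$ then preserves $x=0$. It acts on $\tau$ by a permutation followed by a translation with entries in $\frac{2\pi i}N\ZZ$, where $N$ depends only on $X$. A logarithm of $\eta$ determines the $c_e(0)$, and hence a vector indexed by the non-horizontal edges:
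\[
\nu=\bigl(-c_e(0)/\kappa_e\bigr)_{\kappa_e\ne0}.
\]
The mapping classes fixing $X$ and $\varphi$ act on such vectors as they act on these coordinates of $\tau$.

\begin{df}\label{df:sym}
Let $(\eta,\ell)$ be compatible. A logarithm of $\eta$ is \emph{symmetric} if some $\varphi$-hyperelliptic involution fixes $X$, $\ell$ and $\nu$.
\end{df}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By Lemma~\ref{lm:lift} we may fix $\varphi$. Consider a sequence as in the proof of necessity, with $s^j=\ell^j+2\pi in^j$ and $\sigma^j\to0$. Let $\nu^j$ be the vector attached to the logarithm $\log\eta+2\pi in^j$. By \eqref{eq:tau},
\begin{equation}\label{eq:asym}
\tau^j_e=\nu^j_e+\frac{\ell^j(w)-\ell^j(v)}{\kappa_e}+o(1)\qquad(\kappa_e\ne0).
\end{equation}
The proof of sufficiency, with $y=0$, shows that every compatible pair with a logarithm arises from such a sequence with $n^j=0$. It therefore suffices to show that, for large $j$, the curve $X^j$ lies over a hyperelliptic component if and only if $\log\eta+2\pi in^j$ is symmetric.

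Suppose that a $\varphi$-hyperelliptic involution $\iota_j$ fixes $X^j$. For large $j$ it fixes $X$ and $\tau^j$. It preserves $|\omega^j|$, which has size comparable to $e^{\ell^j(v)}$ on the core of $X_v$ away from the marked points. So it preserves the levels. The middle term of \eqref{eq:asym} is then invariant under the permutation of the edges, and hence $\iota_j\nu^j-\nu^j\to0$. The $\kappa_e$ are rational, so these differences lie in a fixed finite union of cosets of a discrete group. They therefore vanish for large $j$.

Conversely, suppose that the logarithm is symmetric under $\iota_j$. Define $\tau'$ on the non-horizontal edges by \eqref{eq:asym} without the error term. On the horizontal edges let it be the average of $\tau^j$ and $\iota_j\tau^j$. Then $\iota_j$ fixes $\tau'$, so $X_{0,\tau'}\in\operatorname{Fix}(\iota_j)\subset\T(\varphi)$.

As $j\to\infty$ we have $e^{\tau'}\to0$. By \eqref{eq:glue} and the connectedness of $\Gamma$, a suitably scaled $\varphi$-differential on $X_{0,\tau'}$ has logarithm $\log\omega_v+s^j_v+o(1)$. For large $j$, both $X^j$ and $X_{0,\tau'}$ thus come from $\Omega(s^j)$. By Proposition~\ref{prop:local} they lie in the same component of $\T(\varphi)$, which is $\operatorname{Fix}(\iota_j)$.
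\end{proof}

\section{Examples}\label{sec:ex}

\begin{exa}[Matching residues are not enough]
Let $g=n=1$. Let $\gamma$ and $\gamma'$ be simple closed curves meeting once, with $\varphi(\gamma)=0$ and $\varphi(\gamma')=1$. Then $\LL$ is trivial, and $du/u$ has matching residues on the curve obtained by pinching $\gamma$. Nevertheless $\T(\varphi)$ is empty. Indeed, the multiplicative differentials on a one-pointed torus are the multiples of $e^{cz}dz$, and $\varphi(\gamma)=0$ forces $c=0$ and hence $\varphi(\gamma')=0$. So the second clause of condition (2) is needed.
\end{exa}

\begin{exa}[A half-plane condition]
Let $X$ consist of two smooth rational curves joined at $r$ nodes, with non-zero exponents $\kappa_1,\dots,\kappa_r$ on the first one. A twisted $\varphi$-differential exists, given by $\prod_p(z-p)^{a_p-1}dz$ on each component. Condition (4) is void, since a rational curve has no non-zero holomorphic form. By Lemma~\ref{lm:spiral}, $X$ lies in the closure of $\T(\varphi)$ if and only if the $\kappa_i$ lie in an open half-plane bounded by a line through $0$. For real exponents this says that they all have the same sign.
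\end{exa}

\begin{exa}[NP-hardness]\label{ex:np}
We reduce 3-satisfiability to the existence of a compatible pair, with the graph, the exponents and the residues as input.

First we realize any inequality $\sum_{l=1}^r\alpha_l\ell(v_l)>0$ with non-zero rational coefficients of sum zero. Add new vertices $v'_l$. Join $v'_l$ to $v_l$ by an edge with exponent $\pm\frac12$, the sign being chosen so that (3) reads $\alpha_l\ell(v'_l)<\alpha_l\ell(v_l)$. Join $v'_l$ to $v'_{l+1}$ cyclically by an edge with exponent $\alpha_1+\dots+\alpha_l+i$. Condition (3$'$) for this cycle is $\sum\alpha_l\ell(v'_l)>0$. So the new vertices can be given levels exactly when the original inequality holds. Different inequalities produce disjoint cycles, and there are no other simple spiral cycles.

Given a formula, take vertices $o$ and $o'$, and three vertices $P_m,N_m,Q_m$ for each variable. The vertices $P_m$ and $N_m$ stand for its two literals. Impose $\ell(o')>\ell(o)$. With the normalization $\ell(o)=0$ and $\ell(o')=1$, impose the homogenized versions of
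\[
\ell(Q_m)>0.9,\qquad \ell(P_m)+\ell(N_m)<1.1,\qquad \ell(A)+\ell(B)+\ell(C)>0.6 ,
\]
the last one for each clause with literals $A,B,C$.

Let all these vertices be rational curves. Give each three marked points with exponents in $\mathbb Q(i)$, not all integral, chosen to satisfy the Poincar\'e--Hopf formula. For each $m$ add an elliptic curve $E_m$ with the form $dz$, joined to $P_m$, $N_m$ and $Q_m$ by descending edges of exponent $1$. The framings of the pieces agree along the $\gamma_e$, so they extend to a framing of $\Sigma^\circ$.

The residue of $\prod_p(z-p)^{a_p-1}dz$ at a double pole $q$ is a non-zero multiple of $\sum_{p\ne q}(a_p-1)/(q-p)$. For general positions of the points it is non-zero, and it can be scaled to $1$. The only connected subcurves of holomorphic type are the $E_m$, and each rational curve meets at most one of them. Hence (4) can be arranged by scaling if and only if, for each $m$, the maximum of $\ell(P_m),\ell(N_m),\ell(Q_m)$ is attained at least twice.

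In that case one literal of each variable has level above $0.9$, and the other has level below $0.2$. Declaring the first one true satisfies every clause. Conversely, given a satisfying assignment, put the true literals and the $Q_m$ at level $1$, the false literals at level $0$, and the $E_m$ at level $2$. So $X$ lies in the closure of $\T(\varphi)$ if and only if the formula is satisfiable.
\end{exa}

\end{document}
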